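\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{exm}[nul]{Example}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\BO}[1]{\mathrm{BO}\langle #1\rangle}
\newcommand{\MOn}{\mathrm{MO}\langle n\rangle}
\newcommand{\wt}{\widetilde}

\title{Inertia groups beyond the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

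\begin{abstract}
Burklund, Hahn and Senger showed that the inertia group of a $\lfloor km\rfloor$-connected $m$-manifold vanishes in the cokernel of $J$ when $k>5/12$ and $m\gg0$. We prove a $v_1$-adic form of their theorem that holds for every $k>0$, and even for connectivity $m^{1/2+\epsilon}$. In this range the spheres in an inertia group act by zero on any fixed finite spectrum of type at least $2$. The reason is that, with coefficients in a type $2$ spectrum, the unit of $\MOn$ splits through dimension $n^{2+o(1)}$. We show that the exponent $2$ is exact. The proof controls extended powers by means of $C_p$-equivariant $v_1$-self maps, which we construct using synthetic spectra.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Theta_m$ be the group of oriented homotopy $m$-spheres, where $m\ge5$. A stable framing of $\Sigma\in\Theta_m$ determines a class $[\Sigma]\in\pi_m\Ss$. By Kervaire and Milnor \cite{KM}, this class is in the image of $J$ exactly when $\Sigma$ bounds a parallelizable manifold.

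\begin{dfn}
The \emph{inertia group} $I(M)$ of a closed, oriented, smooth $m$-manifold is the group of those $\Sigma\in\Theta_m$ for which there is an orientation-preserving diffeomorphism $M\sharp\Sigma\cong M$.
\end{dfn}

With no hypothesis on $M$, the inertia group can be all of $\Theta_m$ \cite{Win}. Connectivity forces it to be small. For manifolds connected up to about the middle dimension, this is the subject of work of Wall \cite{Wall}, Kosinski \cite{Kos}, Stolz \cite{Stolz}, Burklund--Hahn--Senger \cite{BHS19} and Senger--Zhang \cite{SZ}. The following theorem goes further.

\begin{thm}[Burklund--Hahn--Senger {\cite[Theorem 1.4]{BHS20}}]\label{thm:bhs}
Let $k>5/12$ and $m\gg0$. If $M$ is a $\lfloor km\rfloor$-connected, closed, oriented, smooth $m$-manifold and $\Sigma\in I(M)$, then $[\Sigma]$ is in the image of $J$.
\end{thm}

Its authors conjecture that $5/12$ can be lowered to $1/3$, and they expect the underlying statement about $\MOn$ to fail beyond that point \cite[Conjecture 1.10, Remark 1.11]{BHS20}. Their argument, like that of Stolz, compares a lower bound on the $\F_p$-Adams filtration of $[\Sigma]$ with a vanishing line. Such a comparison is confined to dimensions bounded by a fixed multiple of the connectivity.

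In this paper we determine a form of Theorem \ref{thm:bhs} that persists at much lower connectivity. To state it, we replace the Adams filtration by a topological version of the $(p,v_1)$-adic filtration. Fix a prime $p$ and work $p$-locally.

\begin{dfn}\label{dfn:depth}
Let $V$ be the cofiber of a $v_1$-self map of $\Ss/p^2$ that is zero on $K(h)_*$ for $2\le h\le\infty$. Let $u:I\to\Ss$ be the fiber of the inclusion of the bottom cell $\Ss\to V$. A map $X\to Y$ has \emph{depth} at least $b$ if it lifts along $u^{\otimes b}\otimes Y:I^{\otimes b}\otimes Y\to Y$.
\end{dfn}

Depth is a lower bound for $\F_p$-Adams filtration, so a class of infinite depth in $\pi_m\Ss$ is zero. Thus Theorem \ref{thm:bhs} says that, for $k>5/12$, the class $[\Sigma]$ has infinite depth modulo the image of $J$. We bound the depth at every connectivity.

\begin{thm}\label{thm:inertia}
For each $\epsilon>0$ there is a constant $c>0$ with the following property. Let $M$ be an $(n-1)$-connected, closed, oriented, smooth $m$-manifold with $n\le m$, and let $\Sigma\in I(M)$. Then, for every framing, $[\Sigma]$ has depth at least
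\[ \left\lfloor c\,n\,(n/m)^{1+\epsilon}\right\rfloor .\]
In particular:
\begin{enumerate}
\item Fix any $k>0$ and a $v_1$-self map $v$ of $\Ss/p^a$. There is a constant $c'>0$ such that, if $M$ is $\lfloor km\rfloor$-connected, then the image of $[\Sigma]$ in $\pi_m(\Ss/p^a)$ is divisible by $v^{\lfloor c'm\rfloor}$.
\item Fix a finite spectrum $E$ of type at least $2$. If $m\gg0$ and $M$ is $\lfloor m^{1/2+\epsilon}\rfloor$-connected, then $[\Sigma]$ acts by zero on $E$.
\end{enumerate}
\end{thm}

As with Theorem \ref{thm:bhs}, this is deduced from a statement about boundaries.

\begin{thm}\label{thm:boundary}
The conclusions of Theorem \ref{thm:inertia} hold for each $\Sigma\in\Theta_m$ that bounds a compact manifold of the stated connectivity.
\end{thm}

\begin{exm}
Let $p\ge5$ and $t\equiv1\pmod p$. The image of $\beta_t$ in the homotopy of $\Ss/(p,v_1)$ is nonzero, being detected by $v_2^{t-1}b_0$ \cite{OS}. For $t\gg0$, an $m$-sphere representing $\beta_t$ therefore changes the oriented diffeomorphism type of every closed $\lfloor m^{1/2+\epsilon}\rfloor$-connected $m$-manifold.
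\end{exm}

Let $\BO n=\tau_{\ge n}\mathrm{BO}$, with Thom spectrum $\MOn$. Write $\MOn^{(m)}$ for the Thom spectrum over an $m$-skeleton of $\BO n$. The homotopy-theoretic source of the theorems above is a splitting of the unit map, whose range we determine up to a factor $n^{\epsilon}$.

\begin{thm}\label{thm:unit}
Let $E$ be a finite spectrum of type $2$, and let $\epsilon>0$. There are constants $c,C>0$ such that the unit map
\[E\to E\otimes\MOn^{(m)}\]
has a retraction if $m\le cn^{2-\epsilon}$, and has no retraction if $m\ge Cn^2$.
\end{thm}

\begin{rmk}
These results enlarge the range of Theorem \ref{thm:bhs} at the price of a $v_1$-adic conclusion. They do not lower the constant $5/12$ in its integral statement. Also, Theorem \ref{thm:unit} shows that the exponent $1/2$ is optimal for the splitting behind Theorem \ref{thm:inertia}(2). We do not prove that it is optimal for homotopy spheres themselves.
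\end{rmk}

\begin{rmk}
The idea of gaining filtration at each stage of the Whitehead tower of $\mathrm{BO}$ is due to Stolz \cite{Stolz}. The use of Goodwillie calculus in this subject comes from \cite{BHS19}, where it is credited to Lawson. The formal theory of equivariant periodic self maps that we need is that of Behrens and Carlisle \cite{BC}, after Hopkins and Smith \cite{HS}. The main new ingredient is an estimate for the depth of extended powers, Proposition \ref{prop:ext}. It rests on constructing equivariant self maps in prescribed degrees.
\end{rmk}

\subsection*{Conventions} Spectra are $p$-local and $q=2p-2$. Constants may depend on $p$ and $V$. We write $X^\vee$ for the dual of a finite spectrum and $D_wX=(X^{\otimes w})_{h\Sigma_w}$. We assume familiarity with the nilpotence, thick subcategory and periodicity theorems \cite{HS}, and with $\F_p$-synthetic spectra \cite{Pst}, \cite[\S9]{BHS19}. Our synthetic bigrading $(k,s)$ records the stem and the Adams filtration.

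\section{From manifolds to the unit map}\label{sec:geometry}

The geometric input consists of two classical facts.

\begin{prop}[{\cite{Wall}, \cite[\S15]{Stolz}, \cite[Proposition 2.3]{BHS20}}]\label{prop:torus}
Let $n\ge3$, and let $M$ be an $(n-1)$-connected, closed, oriented, smooth $m$-manifold. Every $\Sigma\in I(M)$ bounds a compact $(n-1)$-connected manifold.
\end{prop}

The references treat $m\ge2n$. Otherwise $M$ is a homotopy sphere and $I(M)=0$.

\begin{prop}\label{prop:PT}
Let $3\le n\le m$. If $\Sigma\in\Theta_m$ bounds a compact $(n-1)$-connected manifold, then for every framing $[\Sigma]$ maps to zero in $\pi_m\MOn$.
\end{prop}

\begin{proof}
The stable normal bundle of the null-bordism lifts to $\BO n$. The fiber of $\BO n\to\mathrm{BO}$ has trivial $\pi_m$, so $\Sigma$ has only one $\BO n$-structure compatible with its orientation. The structure induced from the null-bordism therefore agrees with the one given by any framing. Now apply the Pontryagin--Thom construction.
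\end{proof}

After shrinking $c$, the depth bound is empty for $n<3$. It therefore remains to bound the depth of classes in the kernel of $\pi_m\Ss\to\pi_m\MOn$.

\section{The Postnikov tower approach to the unit of $\MOn$}\label{sec:unit}

Our main homotopy-theoretic result is the following more precise statement. Let $S^\xi$ denote the tautological local system of spheres on $\BO n$.

\begin{thm}\label{thm:main}
For each $\epsilon>0$ there is a constant $C$ with the following property. Let $b\ge1$, let $E$ be a finite spectrum such that $u^{\otimes b}\otimes E$ is null, and suppose that
\[m\ge n\ge Cb\,(m/n)^{1+\epsilon}.\]
Then $E\otimes S^\xi$ is trivial over an $m$-skeleton of $\BO n$. In particular, $E\to E\otimes\MOn^{(m)}$ has a retraction.
\end{thm}

We will reduce it to the next proposition, in which $w_p$ is the largest power of $p$ dividing $w$.

\begin{prop}\label{prop:ext}
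For each $\epsilon>0$ there is a constant $C$ such that, for all $w,b\ge1$, if $f$ has depth at least $Cb\,w_p^{1+\epsilon}$, then $D_w(f)$ has depth at least $b$.
\end{prop}

The rest of the paper is arranged as follows.
\begin{enumerate}
\item In this section we derive the theorems of the Introduction from Proposition \ref{prop:ext}, apart from the negative half of Theorem \ref{thm:unit}.
\item Section \ref{sec:background} collects background on self maps and vanishing lines.
\item Section \ref{sec:periodic} constructs the equivariant self maps, and Section \ref{sec:ext} uses them to prove Proposition \ref{prop:ext}.
\item Section \ref{sec:sharp} proves the negative half of Theorem \ref{thm:unit}.
\end{enumerate}

\subsection{Formal properties of depth}

Call a map $f$ \emph{$E$-null} if $E\otimes f$ is null. Let $V_b$ be the cofiber of $u^{\otimes b}$. Then $f:X\to Y$ has depth at least $b$ exactly when the composite $X\to Y\to V_b\otimes Y$ is null. In particular, $V_b$-null maps have depth at least $b$. The spectra $I$ and $V_b$ are connective.

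\begin{lem}\label{lem:depth}\
\begin{enumerate}
\item Tensoring with a map does not decrease depth. A map has depth at least $b+b'$ if and only if it is a composite of maps of depths at least $b$ and $b'$.
\item If $E'$ has a filtration with $k$ layers, each of the form $E\otimes Z$, then a composite of $k$ $E$-null maps is $E'$-null.
\item If $E$ is finite of type at least $2$, there is an $e$ such that maps of depth at least $e$ are $E$-null.
\item If $E$ is finite of type $2$, there is an $e'$ such that composites of $e'$ $E$-null maps have depth at least $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from the definition. Suppose that $E_1\to E'\to E_2$ is a cofiber sequence, $f:X\to Y$ is $E_2$-null and $g$ is $E_1$-null. Then $E'\otimes f$ lifts to $E_1\otimes Y$, so $gf$ is $E'$-null. This proves (2), and together with the thick subcategory theorem it proves (4).

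For (3), the composite $I\to\Ss\to\End(E)$ is zero on $K(h)_*$ for all $0\le h\le\infty$. It is therefore smash nilpotent \cite[Theorem 3]{HS}. Multiplying in $\End(E)$ shows that $u^{\otimes e}\otimes E$ is null for some $e$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:inertia} and \ref{thm:boundary}, given Theorem \ref{thm:main}]
The spectrum $V_b$ has a filtration with the $b$ layers $I^{\otimes j}\otimes V$, $0\le j<b$. By Lemma \ref{lem:depth}, $u^{\otimes eb}\otimes V_b$ is null, where $e$ is independent of $b$. Take $b=\lfloor cn(n/m)^{1+\epsilon}\rfloor$, which we may assume positive. For small enough $c$, Theorem \ref{thm:main} applies to $V_b$ and the $(m+1)$-skeleton.

If $x\in\pi_m\Ss$ dies in $\MOn$, then it dies in $\MOn^{(m+1)}$. The retraction shows that $x$ is $V_b$-null, so $x$ has depth at least $b$. Section \ref{sec:geometry} now gives the depth bound in both theorems.

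For part (1), the bound is linear in $m$. The spectrum $\Ss/(p^a,v^j)$ has a filtration with $j$ layers, each a shift of $\Ss/(p^a,v)$. By Lemma \ref{lem:depth}, a class whose depth exceeds a fixed multiple of $j$ dies in it. For part (2), the bound tends to infinity with $m$, and Lemma \ref{lem:depth}(3) applies.
\end{proof}

The positive half of Theorem \ref{thm:unit} is the case of Theorem \ref{thm:main} in which $b$ is fixed. For $m<n$ it is trivial.

\subsection{Manipulating the Goodwillie and Postnikov towers}

\begin{lem}\label{lem:goodwillie}
For each $\epsilon>0$ there is a constant $C'$ with the following property. Let $n',W,b$ be positive integers with $8\mid n'$. Let $Z$ be a spectrum such that $u^{\otimes b}\otimes Z$ is null and $\pi_iZ=0$ for $i>Wn'$. Then
\[[\Sigma^\infty\BO{n'},Z]\to[\Sigma^\infty\BO{n''},Z]\]
is zero whenever $n''\ge n'+C'bW^{1+\epsilon}$.
\end{lem}

\begin{proof}
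We have $\BO{8k}=\Omega^\infty\Sigma^{8k}\ko$, and the covering maps are induced by the Bott class $\beta$. Since $\mathrm{KO}\otimes\End(V)=0$, the class $\beta$ is nilpotent in $\pi_*(\ko\otimes\End(V))$. So a fixed power of $\beta$ is $V$-null and has depth at least $1$. By Proposition \ref{prop:ext}, there are integers $j_w\le C''b\,w_p^{1+\epsilon}$ such that $D_w$ carries every suspension of $\beta^{j_w}$ to a map of depth at least $b$.

Recall that $\Sigma^\infty\Omega^\infty X$ maps to a natural tower $\{P_wX\}$, with $P_0X=0$ and fiber sequences $D_wX\to P_wX\to P_{w-1}X$. If $X$ is $n'$-connective, the fiber of $\Sigma^\infty\Omega^\infty X\to P_WX$ is $(W+1)n'$-connective \cite{AK}. So any map $\Sigma^\infty\BO{n'}\to Z$ factors through $P_W$.

Suppose that a map to $Z$ factors through $P_w$, and pull it back along $\beta^{j_w}$. Its restriction to $D_w$ now has depth at least $b$, hence is null. The pullback therefore factors through $P_{w-1}$. Descending from $w=W$ to $w=1$ kills the map, and the total power of $\beta$ used is
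\[\sum_{w\le W}j_w\le C''b\sum_{p^j\le W}\frac{W}{p^j}\,p^{j(1+\epsilon)}\le\frac{C''}{1-p^{-\epsilon}}\,bW^{1+\epsilon}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:ext}]
The local system is classified by a map to $B=B\mathrm{Aut}(E)$. We cut the Postnikov tower of $B$ into blocks in the stable range. Recall that $\Omega^\infty$ identifies spectra with homotopy in degrees $[r,2r-1]$ and pointed spaces with homotopy in those degrees \cite[\S5.1]{MS}. Apply this to $\tau_{[r,2r-2]}B$ and to its loop space. For $r\ge2$ we obtain
\[\tau_{[r,2r-2]}B\simeq\Omega^\infty Z(r),\qquad Z(r)=\Sigma\,\tau_{[r-1,2r-3]}\End(E).\]

By hypothesis, $\End(E)\to V_b\otimes\End(E)$ has a retraction. Since $V_b$ is connective, this retraction passes to connective covers and to truncations. Thus $u^{\otimes b}\otimes Z(r)$ is null for all $r$.

Taking $C\ge32$, choose a multiple $n_0$ of $8$ between $n/4$ and $n/2$. Put $r_j=2^j(n_0-1)+1$, so that $r_{j+1}=2r_j-1$. The map $\BO{n_0}\to B$ lifts to $\tau_{\ge r_0}B$.

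Suppose that $\BO{n_j}\to B$ lifts to $\tau_{\ge r_j}B$, where $n_j\ge n_0$ is a multiple of $8$. The obstruction to lifting further to $\tau_{\ge r_{j+1}}B$ lies in $[\Sigma^\infty\BO{n_j},Z(r_j)]$. The spectrum $Z(r_j)$ has no homotopy above degree $2^{j+1}n_j$. By Lemma \ref{lem:goodwillie}, the obstruction vanishes on $\BO{n_{j+1}}$, for a multiple $n_{j+1}$ of $8$ with
\[n_j\le n_{j+1}\le n_j+C'b\,2^{(j+1)(1+\epsilon)}+8.\]

Let $J$ be least with $r_J>m$. Then $2^J\le16m/n$. Summing the geometric series bounds $n_J-n_0$ by a constant times $b(m/n)^{1+\epsilon}$. For large $C$ we conclude that $n_J\le n$. Hence $\BO n\to B$ lifts to $\tau_{>m}B$, and is null on an $m$-skeleton.
\end{proof}

\section{Background on self maps and vanishing lines}\label{sec:background}

\subsection{Equivariant self maps}

\begin{ntn}
Let $G=C_p$, and let $\lambda$ be its reduced complex regular representation, of real dimension $q$. We write $a_\lambda:S^0\to S^\lambda$ for the Euler class, $\Phi$ for geometric fixed points, and $N$ for the norm from spectra to genuine $G$-spectra \cite{HHR}. Thus $\Phi NX\simeq X$ and $N(S^q)=S^{q+(p-1)\lambda}$. Ordinary spectra are given the trivial action. The degrees of our self maps are virtual complex representations, so no signs arise in commuting them.
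\end{ntn}

\begin{dfn}
A finite $G$-spectrum $T$ is \emph{torsion} if $\Phi T$ and its underlying spectrum are rationally trivial. A map $h:S^\gamma\otimes T\to T$ is \emph{periodic of degree $\gamma$} if $\Phi h$ and the underlying map are $v_1$-self maps. That is, they are isomorphisms on $K(1)_*$ and nilpotent on the other Morava $K$-theories.
\end{dfn}

The next lemma is the argument of \cite[\S3]{HS}, carried out equivariantly in \cite{BC}. We include a proof because we need to keep track of degrees.

\begin{lem}\label{lem:HS}
Let $\gamma=qj+r\lambda$ with $j\ge1$ and $r\ge0$.
\begin{enumerate}
\item Let $h,h'$ be periodic maps of degree $\gamma$ on torsion $G$-spectra $T,T'$. There is a $k\ge1$ such that every map $T\otimes Z\to T'\otimes Z'$ intertwines $h^k$ with $h'^k$. In particular, if $T=T'$ then $h^k=h'^k$.
\item Suppose that $\Phi T_0$ and the underlying spectrum of $T_0$ have type $1$. If $T_0$ has a periodic map whose degree is a positive multiple of $\gamma$, then so does every torsion $G$-spectrum.
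\end{enumerate}
\end{lem}

\begin{proof}
For (1), it suffices by adjunction to show that the commuting periodic maps $h^\vee\otimes1$ and $1\otimes h'$ of $U=T^\vee\otimes T'$ have equal powers. By the asymptotic uniqueness of $v_1$-self maps \cite[\S3]{HS}, we may pass to powers and assume that their difference $\delta$ vanishes on $\Phi$ and on underlying spectra.

The first condition implies that $\delta$ factors through $S(i\lambda)_+\otimes U\to U$ for some $i$. The second implies that a power of $\delta$ vanishes after tensoring with the finite free complex $S(i\lambda)_+$, as in Lemma \ref{lem:depth}(2). So $\delta$ is nilpotent. It is also $p$-power torsion. By the binomial theorem, the $p^l$th powers of the two maps agree for large $l$.

For (2), consider the torsion $G$-spectra that admit such a map. This class is closed under tensoring with finite $G$-spectra. By (1), suitable powers of periodic maps commute with any given map or idempotent. They therefore induce self maps of cofibers and retracts, and these are periodic by the five lemma. So the class is a thick tensor ideal. Such ideals are determined by the vanishing of the Morava $K$-theories of underlying spectra and of geometric fixed points \cite{BS}. The one generated by $T_0$ thus contains all torsion $G$-spectra.
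\end{proof}

\begin{ntn}
Once a $v_1$-self map of a finite type $1$ spectrum $X$ is fixed, $v_d$ denotes its power of degree $d$. This makes sense for sufficiently divisible $d$. For such $d$ the maps $v_d^\vee\otimes1$ and $1\otimes v_d$ agree on $X^\vee\otimes X$. Hence $v_d$ commutes with every map $X\otimes Z\to X\otimes Z'$ of genuine or Borel $G$-spectra.
\end{ntn}

\subsection{A vanishing line}

\begin{lem}\label{lem:line}
There are a finite type $1$ spectrum $F$, a $v_1$-self map $v:\Sigma^qF\to F$ with a synthetic lift $\wt v:\Sigma^{q,1}\nu F\to\nu F$, and a constant $c$, with the following property. If $Z$ is $d$-connective and of finite type, then every power of $\wt v$ is injective on $\pi_{k,s}(\nu Z\otimes\nu F)$ for
\[s>\frac{k-d}{q(p+1)}+c.\]
\end{lem}

\begin{proof}
For odd $p$, let $F$ be the tensor product of $\Ss/p$ with the $(p-1)q$-skeleton of $\mathrm{BP}$, and let $v$ be the Adams map. Then $H^*(F/v)$ has trivial Margolis homology for $Q_0$, $Q_1$ and $P^1$.

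For $p=2$, let $F=\Ss/2\otimes\Ss/\eta\otimes DA(1)$. Here $DA(1)$ is the even finite complex whose cohomology is the double of $A(1)$ \cite{Mat}. Let $v$ come from a $v_1$-self map of $\Ss/2\otimes\Ss/\eta$ whose cofiber has cohomology $A(1)$ \cite{DM}. Then $H^*(F/v)$ has trivial Margolis homology for $Q_0$, $Q_1$ and $P^1_2$. In both cases, each vanishing holds for one tensor factor, and follows for the product by filtering the other factor by degree.

These are all the Margolis differentials of slope less than $2p^2-1$. By the vanishing theorem of Anderson--Davis and Miller--Wilkerson \cite{AD,MW}, the Adams $\mathrm{E}_2$-page of $F/v$ is zero in stem $k$ and filtration $s>k/(2p^2-2)+c_0$, for some $c_0$. Induction on cells gives the same for $Z\otimes F/v$, with $k$ replaced by $k-d$.

The spectrum $Z\otimes F/v$ is bounded below and killed by a power of $p$, so its synthetic analog is $\tau$-complete \cite[\S9, Appendix A]{BHS19}. After enlarging $c_0$, its synthetic homotopy therefore vanishes in the same region.

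Finally, $v$ is zero on homology, so $\nu v=\tau\wt v$ for a map $\wt v$ with cofiber $\nu(F/v)$. The kernel of $\wt v$ on $\pi_{k,s}$ is a quotient of $\pi_{k+q+1,s}\nu(Z\otimes F/v)$. This proves injectivity of $\wt v$ in the stated region, and the region is preserved by $(k,s)\mapsto(k+q,s+1)$.
\end{proof}

\section{Constructing periodic maps with synthetic lifts}\label{sec:periodic}

In this section we prove the following existence theorem.

\begin{thm}\label{thm:periodic}
Let $j\ge1$ and $0\le r<pj$. Every torsion $G$-spectrum has a periodic self map whose degree is a positive multiple of $qj+r\lambda$.
\end{thm}

\begin{rmk}
The norm supplies such maps for $r=(p-1)j$, and we need to go past that slope. The limiting slope $p$ is the one suggested by the principle that the Mahowald invariant carries $v_1$ to $v_2$ \cite{MR,Sad}, since $qj+pqj=|v_2^j|$.
\end{rmk}

\begin{ntn}
Put $T=N(F)\otimes F$. It has the periodic maps $v=1\otimes v$, of degree $q$, and $v_N=N(v)\otimes1$, of degree $q+(p-1)\lambda$. Both $\Phi v$ and $\Phi v_N$ are $v_1$-self maps of $F\otimes F$ of degree $q$. Fix $k\ge1$ such that $\Phi v^k=\Phi v_N^k$.
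\end{ntn}

We defer the proof of the key input until after the main argument.

\begin{lem}\label{lem:lift}
There is a constant $C$ such that, if $j\ge1$ and $r<pj-C$, then there is a map $g:S^{qj+r\lambda}\otimes T\to T$ with $\Phi g=\Phi v^j$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By Lemma \ref{lem:HS}(2) it is enough to treat $T$, and we may assume $r>0$. Replace $(j,r)$ by a multiple so that $r+1<pj-C$. Apply Lemma \ref{lem:lift} to $(j,r+1)$ and multiply by $a_\lambda$. This gives a map $g$ of degree $qj+r\lambda$ with $\Phi g=\Phi v^j$ and with null underlying map. We will correct the underlying map.

The map $t=v^k-a_\lambda^{k(p-1)}v_N^k$ has degree $qk$ and underlying map $v^k$, and $\Phi t=0$. So it factors through $K_+\otimes T\to T$, where $K=S(r_0\lambda)$ for some $r_0\geq1$. Put $K'=S((r_0+1)\lambda)$.

The $J$-group of $K'/G$ is finite \cite{At}. For sufficiently divisible $e$ there is therefore a stable $G$-map
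\[S^{e\lambda}\otimes K'_+\to S^{eq}\]
of degree one over each point of $K'$. The inclusion $K\subset K'$ is nonequivariantly null, so the restriction of this map to $K$ is nonequivariantly the projection. Composing it with the factorization of $t$ produces a self map $t_e$ of $T$ of degree $q(k-e)+e\lambda$, with $\Phi t_e=0$ and underlying map $v^k$.

For sufficiently divisible $i$, the map
\[h=g^i+v^{i(j+r)-k}\,t_{ir}\]
has degree $i(qj+r\lambda)$. We have $\Phi h=\Phi v^{ij}$, and the underlying map of $h$ is $v^{i(j+r)}$. So $h$ is periodic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
For $r\in\mathbb Z$, put
\[Z_r=\left(S^{-r\lambda}\otimes T^\vee\otimes N(F)\right)_{hG}.\]
This spectrum has finite type and is $(-qr-C_0)$-connective, with $C_0$ independent of $r$. Isotropy separation gives exact sequences
\[[S^{i+r\lambda}\otimes T,T]^G\xrightarrow{\ \Phi\ }\pi_i\End(\Phi T)\xrightarrow{\ \partial_r\ }\pi_{i-1}(Z_r\otimes F).\]
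Let $\iota_r=\partial_r(\mathrm{id})$. We must show that $v^j\iota_r=0$.

For $r\le0$ we have $\iota_r=0$, since $a_\lambda^{-r}$ lifts the identity. The map $N(v)$ induces maps $v_N:\Sigma^qZ_r\to Z_{r+p-1}$. By naturality of $\partial$ and the choice of $k$,
\begin{equation}\label{eq:rel}
v^k\iota_r=v_N^k\,\iota_{r-k(p-1)}\qquad\text{for all }r.
\end{equation}

As a Borel $G$-spectrum, $\mathrm{H}\F_p\otimes N(X)$ is the $p$th tensor power of the $\mathrm{H}\F_p$-module $\mathrm{H}\F_p\otimes X$. Since $\mathrm{H}\F_p\otimes v$ is null, $v_N$ is zero on the homology of $Z_r$. We may thus write $\nu v_N=\tau\wt v_N$ \cite[Lemma 9.15]{BHS19}.

Regard $\iota_r$ as a class in $\pi_{-1,0}(\nu Z_r\otimes\nu F)$. Applying $\nu$ to \eqref{eq:rel} gives, up to sign,
\[\tau^k\,\wt v^{\,k}\iota_r=\tau^k\,\wt v_N^{\,k}\,\iota_{r-k(p-1)}.\]
The maps $\wt v$ and $\wt v_N$ act on different tensor factors, so they commute with each other and with $\tau$. The same factor $\tau^k$ can therefore be used repeatedly, and induction on $l$ gives
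\[\tau^k\,\wt v^{\,kl}\iota_r=\pm\tau^k\,\wt v_N^{\,kl}\,\iota_{r-kl(p-1)}.\]
The right side is zero for large $l$. Hence $\tau^k\wt v^{\,j}\iota_r$, which lies in bidegree $(qj-1,j-k)$, is killed by a power of $\wt v$. By Lemma \ref{lem:line} it is zero provided that
\[j-k>\frac{qj+qr+C_0}{q(p+1)}+c.\]
This inequality has the form $r<pj-C$. Inverting $\tau$ gives $v^j\iota_r=0$.
\end{proof}

\begin{cor}\label{cor:norm}
Let $X$ and $Y$ be finite type $1$ spectra with $v_1$-self maps, and let $\theta>p$ be rational. For all sufficiently divisible $d$, the self map $N(v_{\theta d})\otimes Y$ of $N(X)\otimes Y$ factors through $N(X)\otimes v_d$.
\end{cor}

\begin{proof}
Write $\theta=x/y$ with $x,y$ positive integers, and put $\gamma=q(x-y)+(p-1)x\lambda$. The condition $\theta>p$ says that $(p-1)x<p(x-y)$. By Theorem \ref{thm:periodic}, $N(X)\otimes Y$ has a periodic map $h$ of degree $i\gamma$ for some $i$.

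After replacing $h$ by a power, we may put $d=qyi$ and assume that $v_d$ commutes with $h$. The periodic maps $N(v_{\theta d})\otimes Y$ and $v_d\circ h$ both have degree $xi(q+(p-1)\lambda)$. By Lemma \ref{lem:HS}(1), they have equal powers.
\end{proof}

\section{Applications to extended powers}\label{sec:ext}

We now prove Proposition \ref{prop:ext}. From here on, $G$-spectra are Borel.

\begin{ntn}
Write $\DD X=N(X)_{hG}$ and $\M_a=\Ss/p^a$. For $a\ge2$, the identity of $\M_a$ is killed by $p^a$. Fix a $v_1$-self map of each such $\M_a$. Call $f:X\to Y$ \emph{$(a,d)$-divisible} if the composite $X\to Y\to\M_a\otimes Y$ factors through $v_d\otimes Y$.
\end{ntn}

\begin{lem}\label{lem:retract}
If $a\ge2$ and $A=p(a+1)$, then $\M_a\to N(\M_A)\otimes\M_a$ has an equivariant retraction.
\end{lem}

\begin{proof}
For $i\ge0$, let $Q_i$ be the cofiber of $\Ss\to N(\M_i)$. Filtering by the number of $1$-cells gives $Q_i$ a filtration with $p$ layers. For $1\le j<p$ the $j$th layer is a sum of copies of $G_+\otimes S^j$, and the last layer is $N(S^1)$.

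Consider the map $\M_{i+a+1}\to\M_i$ that is the identity on the bottom cell and $p^{a+1}$ on the top cell. It induces a filtered map $Q_{i+a+1}\to Q_i$. On the $j$th layer this is $p^{j(a+1)}$ for $j<p$, and on the last it is $N(p^{a+1})$. In the Burnside ring,
\[N(x)=x+\frac{x^p-x}{p}[G].\]
So the map is divisible by $p^a$ on every layer.

The cohomological functor $Q\mapsto[\Sigma^{-1}Q\otimes\M_a,\M_a]^G$ is killed by $p^a$. It thus sends the composite $Q_A\to Q_0$ of $p$ such maps to zero. The obstruction to a retraction is the boundary map $\Sigma^{-1}Q_A\otimes\M_a\to\M_a$. It is pulled back from $Q_0$, so it vanishes.
\end{proof}

\begin{lem}\label{lem:step}
Let $a\ge2$, let $\theta>p$ be rational, and let $d$ be sufficiently divisible. If $f$ is $(p(a+1),\theta d)$-divisible, then $\DD f$ is $(a,d)$-divisible.
\end{lem}

\begin{proof}
Put $A=p(a+1)$. By hypothesis, the composite
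\[NX\xrightarrow{Nf}NY\to N(\M_A)\otimes\M_a\otimes NY\]
factors through $N(v_{\theta d})\otimes1\otimes1$. By Corollary \ref{cor:norm}, it factors through $1\otimes v_d\otimes1$. Compose with the retraction of Lemma \ref{lem:retract}, which commutes with $v_d$. We find that $NX\to\M_a\otimes NY$ factors through $v_d\otimes NY$. Now take homotopy orbits.
\end{proof}

The divisibility required of $d$ grows when this lemma is iterated. To obtain uniform bounds, we turn a fixed number of iterations into a statement about a single spectrum.

\begin{lem}\label{lem:block}
Let $i\ge1$ and let $\theta>p$ be rational. There are a finite type $2$ spectrum $E$ and an integer $\kappa\le7\theta^i$ such that $\DD^i$ carries every composite of $\kappa$ $E$-null maps to an $E$-null map.
\end{lem}

\begin{proof}
Put $a_0=2$, $a_{j+1}=p(a_j+1)$ and $A=a_i$. Then $A\le4p^i$. Choose $d$ so divisible that the following hold.
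\begin{itemize}
\item[(a)] $\DD^i$ carries $(A,2\theta^id)$-divisible maps to $(2,2d)$-divisible maps.
\item[(b)] $v_d\otimes1=1\otimes v_d$ on $\M_2\otimes\M_A$.
\end{itemize}
Here (a) is possible by Lemma \ref{lem:step}, and (b) by asymptotic uniqueness. Set
\[Q=\M_A/v_d,\qquad E=\M_2\otimes Q,\qquad l=\lceil2\theta^i\rceil,\qquad\kappa=A+l.\]

Let $f$ be a composite of $\kappa$ $E$-null maps. The spectrum $\M_{2A}$ has a filtration by $A$ copies of $\M_2$, and $\M_A/v_{ld}$ has one by $l$ shifts of $Q$. Their tensor product has a filtration with $A+l-1$ layers, each a sum of shifts of $E$. It has $\M_A/v_{ld}$ as a retract, because $p^{2A}$ kills the latter. By Lemma \ref{lem:depth}(2), $f$ is $(\M_A/v_{ld})$-null. So $f$ is $(A,ld)$-divisible, and by (a) the map $\DD^if$ is $(2,2d)$-divisible.

It remains to see that a $(2,2d)$-divisible map $X\to Y$ is $E$-null. Consider the cofiber sequence
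\[\M_2\otimes\M_A\to\M_2\otimes Q\to\Sigma^{d+1}\M_2\otimes\M_A.\]
By (b), the self map $v_d\otimes Q$ of the middle term has null composite with each of the two displayed maps. So its square $v_{2d}\otimes Q$ is null. It follows that $E\otimes X\to E\otimes\M_2\otimes Y$ is null. Since $p^2$ kills $E$, the map $E\to E\otimes\M_2$ has a retraction. Hence $E\otimes X\to E\otimes Y$ is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Take $E$ and $\kappa$ from Lemma \ref{lem:block}. By functoriality, $\DD^{ri}$ carries a composite of $\kappa^rl$ $E$-null maps to a composite of $l$ such maps. With $e$ and $e'$ as in Lemma \ref{lem:depth}, this shows that
\begin{equation}\label{eq:iterate}
\mathrm{depth}(f)\ge ee'\kappa^rb\quad\Longrightarrow\quad\mathrm{depth}(\DD^{ri}f)\ge b.
\end{equation}
The case $i=r=1$ gives a constant $C_1$ such that $\DD$ carries maps of depth at least $C_1b$ to maps of depth at least $b$.

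Now choose $\theta>p$ and $i$ with $7\theta^i\le p^{i(1+\epsilon)}$. Write $w_p=p^j$ and $j=ri+j'$, with $0\le j'<i$. Then $\kappa^r\le w_p^{1+\epsilon}$. By \eqref{eq:iterate},
\[\mathrm{depth}(f)\ge ee'C_1^i\,b\,w_p^{1+\epsilon}\quad\Longrightarrow\quad\mathrm{depth}(\DD^jf)\ge b.\]

Finally, $\DD^j$ is the extended power for a Sylow $p$-subgroup of $\Sigma_{w_p}$, and $\binom{w}{w_p}$ is prime to $p$. The transfer makes $D_w$ a natural retract of $\DD^j\otimes D_{w-w_p}$. So the depth of $D_w(f)$ is at least that of $\DD^jf$.
\end{proof}

\section{Optimality of the quadratic range}\label{sec:sharp}

We finish the proof of Theorem \ref{thm:unit}. The obstruction is carried by an explicit bundle over projective space, and it is detected by the Morava stabilizer group.

\begin{ntn}
Let $\mathcal O$ be the ring of Witt vectors of $\F_{p^2}$, and put $K=\mathcal O[1/p]$. Let $\Gamma$ be the Lubin--Tate formal $\mathcal O$-module with $[p](x)=px+x^{p^2}$ \cite{LT}. Its reduction has height $2$, and $g\in\mathcal O^\times$ acts on $\F_{p^2}[[x]]$ by $x\mapsto[g](x)$.
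\end{ntn}

\begin{lem}\label{lem:ax}
If $\phi\in\F_{p^2}[[x]]$ has order $\ell\ge1$, then $\phi$ is not $\mathcal O^\times$-invariant modulo $x^{p^4\ell}$.
\end{lem}

\begin{proof}
Normalize the valuation on $\overline K$ by $\mathrm{val}(p)=1$. We use Ax's lemma \cite{Ax}: if $z\in\overline K$ satisfies $\mathrm{val}(\sigma z-z)\ge A$ for all $\sigma\in\mathrm{Gal}(\overline K/K)$, then some $y\in K$ satisfies $\mathrm{val}(z-y)\ge A-p/(p-1)^2\ge A-2$.

Choose $j$ so that $e=(p^2-1)p^{2j-2}$ satisfies $p^2\ell<e\le p^4\ell$. A torsion point $\varpi$ of $\Gamma$ of order exactly $p^j$ has valuation $1/e$, and its Galois conjugates are the points $[g](\varpi)$. Lift $\phi$ to a series $\wt\phi\in x^\ell\mathcal O[[x]]$, and put $z=\wt\phi(\varpi)$.

If $\phi$ were invariant modulo $x^{p^4\ell}$, then $z$ would be Galois invariant modulo $p$. So $z^{p^2}$ would be invariant modulo $p^3$, and hence congruent modulo $p$ to an element of $K$. This is impossible, since $z^{p^2}$ has valuation $p^2\ell/e$, strictly between $0$ and $1$.
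\end{proof}

\begin{proof}[Proof of the negative half of Theorem \ref{thm:unit}]
Let $P$ be the least power of $p$ greater than $n$, and let $L$ be the tautological line bundle on $\CP^r$. The virtual bundle
\[\xi=(L^P-1)(L-1)^n=\sum_{i=0}^n(-1)^{n-i}\binom ni\left(L^{P+i}-L^i\right)\]
is a product of $n+1$ classes in $\wt{\mathrm{ku}}{}^{2}(\CP^r)$, so it lifts to $\BO n$.

Suppose that $E\to E\otimes\MOn^{(m)}$ has a retraction and that $2r\le m$. We obtain a map from the local system $E\otimes S^\xi$ on $\CP^r$ to the constant system $E$. It is an equivalence at the base point, hence everywhere.

Let $\mathbb E$ be the Morava $E$-theory of the reduction of $\Gamma$, with maximal ideal $\mathfrak m\subset\mathbb E^0$. The group $\mathcal O^\times$ acts on it. Put
\[R=\mathbb E^0(\CP^r)/\mathfrak m=\F_{p^2}[x]/x^{r+1}.\]
For a virtual complex bundle $\eta$, let $\mathcal L(\eta)$ be $\mathbb E^0$ of its Thom spectrum, reduced modulo $\mathfrak m$. This is an equivariant invertible $R$-module, and $\mathcal L$ carries sums to tensor products.

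Since $E$ has type $2$, we may choose $i$ so that $U=\mathbb E^i(E)/\mathfrak m$ is nonzero. The trivialization gives an equivariant isomorphism of $R$-modules
\[U\otimes\mathcal L(\xi)\cong U\otimes R.\]
Taking determinants over $R$ shows that $\mathcal L(\xi)^{\otimes\dim U}$ is equivariantly trivial.

We now compute $\mathcal L(\xi)$. Let $\mathcal J$ be the restriction to $R$ of the invertible $\F_{p^2}[[x]]$-module $(x)$. For $i\ge1$, the zero section over $\CP^\infty$ identifies the Thom module of $L^i$ with the ideal generated by $[i](x)$. This series has order $i_p^2$, so $\mathcal L(L^i)\cong\mathcal J^{\otimes i_p^2}$. For $1\le i\le n$ we have $(P+i)_p=i_p$, so the corresponding terms of $\xi$ cancel. Thus
\[\mathcal L(\xi)^{\pm1}\cong\mathcal J^{\otimes P^2}\otimes\mathcal L(1)^{-1}.\]
The module $\mathcal L(1)$ comes from a character with values in $\F_{p^2}^\times$, so its $(p^2-1)$st power is trivial.

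It follows that $\mathcal J^{\otimes\ell}=(x^\ell)/(x^{\ell+r+1})$ has an invariant generator, where
\[\ell=(p^2-1)P^2\dim U\le p^4n^2\dim U.\]
Lemma \ref{lem:ax} forces $r<p^4\ell$. There is therefore no retraction once $m\ge2p^8(\dim U)\,n^2$.
\end{proof}

\begin{thebibliography}{BHS20}

\bibitem[AK02]{AK} S. Ahearn and N. Kuhn, \emph{Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002).

\bibitem[AD73]{AD} D. Anderson and D. Davis, \emph{A vanishing theorem in homological algebra}, Comment. Math. Helv. 48 (1973).

\bibitem[Ati61]{At} M. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. 11 (1961).

\bibitem[Ax70]{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra 15 (1970).

\bibitem[BS17]{BS} P. Balmer and B. Sanders, \emph{The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. 208 (2017).

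\bibitem[BC24]{BC} M. Behrens and J. Carlisle, \emph{Periodic phenomena in equivariant stable homotopy theory}, arXiv:2406.19352.

\bibitem[BHS19]{BHS19} R. Burklund, J. Hahn and A. Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023); arXiv:1910.14116.

\bibitem[BHS20]{BHS20} R. Burklund, J. Hahn and A. Senger, \emph{Inertia groups in the metastable range}, arXiv:2010.09869.

\bibitem[DM81]{DM} D. Davis and M. Mahowald, \emph{$v_1$- and $v_2$-periodicity in stable homotopy theory}, Amer. J. Math. 103 (1981).

\bibitem[HHR16]{HHR} M. Hill, M. Hopkins and D. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem[HS98]{HS} M. Hopkins and J. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem[KM63]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963).

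\bibitem[Kos67]{Kos} A. Kosinski, \emph{On the inertia group of $\pi$-manifolds}, Amer. J. Math. 89 (1967).

\bibitem[LT65]{LT} J. Lubin and J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. 81 (1965).

\bibitem[MR93]{MR} M. Mahowald and D. Ravenel, \emph{The root invariant in homotopy theory}, Topology 32 (1993).

\bibitem[Mat16]{Mat} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016).

\bibitem[MS16]{MS} A. Mathew and V. Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. 20 (2016).

\bibitem[MW81]{MW} H. Miller and C. Wilkerson, \emph{Vanishing lines for modules over the Steenrod algebra}, J. Pure Appl. Algebra 22 (1981).

\bibitem[OS82]{OS} S. Oka and K. Shimomura, \emph{On products of the $\beta$-elements in the stable homotopy of spheres}, Hiroshima Math. J. 12 (1982).

\bibitem[Pst23]{Pst} P. Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

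\bibitem[Sad92]{Sad} H. Sadofsky, \emph{The root invariant and $v_1$-periodic families}, Topology 31 (1992).

\bibitem[SZ22]{SZ} A. Senger and A. Y. Zhang, \emph{Inertia groups of $(n-1)$-connected $2n$-manifolds}, arXiv:2211.00782.

\bibitem[Sto85]{Stolz} S. Stolz, \emph{Hochzusammenh\"angende Mannigfaltigkeiten und ihre R\"ander}, Lecture Notes in Math. 1116, Springer, 1985.

\bibitem[Wal62]{Wall} C. T. C. Wall, \emph{The action of $\Gamma_{2n}$ on $(n-1)$-connected $2n$-manifolds}, Proc. Amer. Math. Soc. 13 (1962).

\bibitem[Win75]{Win} H. Winkelnkemper, \emph{On the action of $\Theta^n$. I}, Trans. Amer. Math. Soc. 206 (1975).

\end{thebibliography}

\end{document}
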